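# Tight Query–Space Tradeoffs for Amplitude and Probability Filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amplitude filtering asks whether the state prepared by a given circuit has an amplitude of modulus at least $\tau$, or only amplitudes below $\tau-\epsilon$. Bera and Tharrmashastha solved it with $\tilde O(\frac1{\epsilon\tau})$ queries in polylogarithmic space, and gave a lower bound of $\Omega(\frac1\epsilon+\frac1\tau)$. We show that with $S$ qubits the query complexity is
$$\tilde\Theta\Big(\frac1{\epsilon\tau\sqrt S}+\frac1{\epsilon\sqrt\tau}\Big)$$
for garbage-free circuits, small $\tau$ and $\epsilon\le\tau/\log^2(1/\tau)$. For probability filtering it is $\tilde\Theta\big(\frac1{\epsilon\sqrt S}+\frac{\tau^{1/4}}\epsilon\big)$. Both formulas hold up to a factor $\tau^{-o(1)}$ for all $\epsilon\le\tau/2$. The lower bound allows arbitrary channels between queries.

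For unitary algorithms we also determine the tradeoff when the circuit leaves garbage. In that case memory gives no polynomial advantage until it exceeds about $\tau/\epsilon$ qubits.

## 1 Introduction

Running a quantum circuit and measuring its output draws a sample from some distribution. A basic question is whether any single outcome is likely. Bera and Tharrmashastha [1] posed two versions of it. **Probability Filtering** (ProFil) compares the probabilities with a threshold $\tau$, and **Amplitude Filtering** (AmpFil) does the same for the moduli of the amplitudes. Both allow an inaccuracy $\epsilon$. Mode finding, $k$-distinctness and non-linearity estimation all reduce to them.

The algorithms of [1] estimate an amplitude, mark it if it is large, and amplify the marked outcomes. They need few qubits. Their cost is the product of the costs of estimation and amplification, whereas the lower bounds of [1] are the sum.

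This leaves two questions. Is the product necessary in small space, and what does more space buy? We show that for AmpFil the product is necessary in small space, and that $S$ qubits save a factor of $\sqrt S$ until $S$ reaches about $1/\tau$.

### 1.1 Summary of Results

We call a circuit *clean* if its output register holds only the outcome. The table omits polylogarithmic factors. It assumes that $\tau$ is small, $\epsilon\le\tau/\log^2(1/\tau)$, the circuit has polylogarithmic width, and $S$ exceeds a suitable polylogarithm.

| | AmpFil | ProFil |
|---|---|---|
| Upper bound of [1] | $\frac1{\epsilon\tau}$ | $\frac1{\epsilon\sqrt\tau}$ |
| Best earlier upper bound we know, any space [1–3] | $\frac1{\epsilon\tau}$ | $\frac1\epsilon$ |
| **Clean circuits, all algorithms (tight)** | $\frac1{\epsilon\tau\sqrt S}+\frac1{\epsilon\sqrt\tau}$ | $\frac1{\epsilon\sqrt S}+\frac{\tau^{1/4}}\epsilon$ |
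| **With garbage, unitary algorithms (tight)** | $\frac1{\epsilon\tau\sqrt{1+S\epsilon/\tau}}+\frac1{\epsilon\sqrt\tau}$ | $\frac1{\epsilon\sqrt{1+S\epsilon/\tau}}+\frac{\tau^{1/4}}\epsilon$ |

The $\Omega(1/\epsilon)$ bound for ProFil in [1] is proved at $\tau\approx1/2$, so it does not conflict with the last two rows.

**Algorithms for ProFil and AmpFil (Sections 3 and 4).** We keep a table of candidate outcomes in superposition, each with a counter. Large counter values carry noticeable weight only for heavy outcomes. The table is the null vector of a matrix that costs one query, and the gap of that matrix does not shrink as the table grows. One reflection therefore serves all the candidates.

Searching by reflections about a table comes from quantum walks [4, 5]. Storing partial collisions comes from algorithms for $k$-distinctness [6]. We prepare the table by quantum annealing [7].

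**Lower bounds (Section 5).** The memory-free term $\tau^{1/4}/\epsilon$ corresponds to the exponent $3/4$ known from $k$-distinctness [6, 8, 9]. Our main contribution is the dependence on $S$, which is hard to capture for problems with short outputs.

The closest results concern finding a collision in an array of length $N$, where the best algorithm has $T^2S=\tilde O(N^2)$ for $T$ queries [4]. Magniez and Zur [10] matched this for label-symmetric algorithms. Ding et al. [11] proved $T^{5/2}S=\Omega(N^2)$ for all algorithms. For filtering we obtain the optimal exponents against all algorithms, together with the dependence on $\epsilon$.

Following [12, 11], we cut the computation into blocks and treat the memory entering a block as advice. As in [11], we bound a response by the derivative of a noisy block at zero noise. We also use the hybrid argument [13] and moment matching (see [8, 14] for quantum uses). Two further ingredients make the bound tight:

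- A matrix-valued form of the complex Riesz product [15] turns the response of a block into the derivative of one bounded trigonometric polynomial.
- A smoothness estimate for state-preparation oracles bounds that polynomial off the real axis.

**Applications (Section 6).** The worst-case cost of estimating non-linearity to accuracy $\lambda$ falls from $\tilde O(\lambda^{-2})$ to $\tilde O(\lambda^{-3/2})$ queries. We also obtain a tradeoff for $k$-distinctness. Our hard instances are general unitaries, so the lower bounds do not transfer to these two problems.

## 2 Background: the model and two tools

The input is a unitary $O_D$ on $\log m+a$ qubits with
$$O_D|0\rangle=|\Psi\rangle=\sum_{x\in[m]}\alpha_x|x\rangle|\psi_x\rangle,$$
where the garbage states $\psi_x$ are unit vectors. It is clean if $a=0$. Write $p_x=|\alpha_x|^2$ and $\alpha_{\max}=\max_x|\alpha_x|$.

Let $0<\epsilon<\tau\le1$. An algorithm for AmpFil$(\tau,\epsilon)$ must return an $x$ with $|\alpha_x|\ge\tau-\epsilon$, or report "none". It may report "none" only if $\alpha_{\max}<\tau$. ProFil is defined likewise with $p_x$. Thus
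$$\text{ProFil}(\tau,\epsilon)=\text{AmpFil}(\sqrt\tau,\epsilon'),\qquad \epsilon'=\sqrt\tau-\sqrt{\tau-\epsilon}\in\Big[\frac{\epsilon}{2\sqrt\tau},\frac\epsilon{\sqrt\tau}\Big].\tag{1}$$

A query applies $\mathbb I$, $O_D$ or $O_D^\dagger$ according to a control register. An *$S$-qubit algorithm* alternates queries with arbitrary channels on $S$ qubits. Classical memory counts towards $S$, while input-independent random bits are free. The algorithm is *unitary* if these channels are unitary, apart from the final measurement. We count queries and qubits, not gates. The notation $\tilde O$ hides powers of $\log\frac2{\epsilon\delta}$, where $\delta$ is the error probability.

The first tool is singular value transformation [16] with the filter polynomial of [17].

**Lemma 1.** *Let $A$ be a block of a unitary $U$, with all nonzero singular values at least $\Gamma$. Let $\Pi$ project onto $\ker A$. Then $e^{i\varphi\Pi}$ can be implemented to error $\xi$ with $O(\Gamma^{-1}\log\frac1\xi)$ controlled uses of $U,U^\dagger$ and $O(1)$ further qubits.*

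The second is fixed-point amplitude amplification [18].

**Lemma 2.** *Let $\phi$ be a unit vector and $\Pi$ a projector with $\|\Pi\phi\|\ge w$. A sequence of $J=O(w^{-1}\log\frac1\xi)$ rounds $e^{i\varphi'|\phi\rangle\langle\phi|}e^{i\varphi\Pi}$, with phases depending only on $w$ and $\xi$, maps $\phi$ to within $\xi$ of $\Pi\phi/\|\Pi\phi\|$, up to a global phase.*

Whatever $\|\Pi\phi\|$ is, these rounds multiply the component $\Pi\phi$ by a scalar of modulus at most $2J+1$. This is because each phase about $\phi$ adds a multiple of $\phi$ of modulus at most 2.

## 3 A Table of Candidates

Suppose we know a number $u\le 1$ with $\alpha_{\max}\le u$. Fix an even $k\ge2$, a number of slots $s\le u^{-2}$, and a function $h:[m]\to[s]$.

Slot $b$ has an empty state $|\bot\rangle$ and basis states $|x,t,g\rangle$, where $h(x)=b$, $1\le t\le k$ and $g\in\{0,1\}^{at}$. We call $t$ its counter. For $0<\lambda\le1$ define
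$$|v_b\rangle=\sum_{h(x)=b}\sum_{t=1}^k\Big(\frac{\alpha_x}u\Big)^t|x,t,\psi_x^{\otimes t}\rangle,\qquad |\Omega_\lambda\rangle=\bigotimes_{b=1}^s\frac{|\bot\rangle+\lambda|v_b\rangle}{\sqrt{1+\lambda^2\|v_b\|^2}}.$$
Since $|\alpha_x|\le u$,
$$\|v_b\|^2\le\frac k{u^2}\sum_{h(x)=b}p_x.\tag{2}$$

**Lemma 3.** *With $O(s(\log m+\log k+ka))$ qubits, we can do the following to error $\xi$.*

1. *Apply $e^{i\varphi|\Omega_\lambda\rangle\langle\Omega_\lambda|}$ using $O(\frac ku\log\frac1\xi)$ queries.*
2. *Prepare $\Omega_1$ using $\frac{k\sqrt s}u\,\mathrm{polylog}\frac k{u\xi}$ queries.*

*Proof.* Let $\Pi_b$ project onto the nonempty states of slot $b$. Define $C_b$ on that slot by
$$C_b|\bot\rangle=\lambda\sum_{h(x)=b}\alpha_x|x,1,\psi_x\rangle,\qquad C_b|x,t,g\rangle=\alpha_x|x,t+1,g\otimes\psi_x\rangle,$$
where the last vector is $0$ if $t=k$. Put $A_b=u\Pi_b-C_b$ and $A=\sum_b|b\rangle\otimes A_b$.

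*The gap.* Substitution gives $A_b(|\bot\rangle+\lambda|v_b\rangle)=0$. The range of $\Pi_b$ is invariant under $C_b$, and there $\|C_b\|\le u$ and $C_b^k=0$. On this range $A_b$ therefore has the inverse $u^{-1}\sum_{t<k}(C_b/u)^t$, of norm at most $k/u$.

The range has codimension one, so the second smallest eigenvalue of $A_b^\dagger A_b$ is at least $(u/k)^2$. The terms of $A^\dagger A=\sum_bA_b^\dagger A_b$ act on different slots. Hence $\Omega_\lambda$ spans $\ker A$, and all other singular values of $A$ are at least $u/k$.

*One query suffices for $A$.* The operator $\sum_b|b\rangle\otimes u\Pi_b$ does not involve the oracle, and its norm is at most $u\sqrt s\le1$.

Next, $\sum_b|b\rangle\otimes C_b=V(\mathbb I\otimes|\Psi\rangle)$ for the following oracle-independent map $V$. Given a basis state of the table and a basis state $|x,g'\rangle$, let $b=h(x)$.

- If slot $b$ is empty, $V$ writes $(x,1,g')$ there and multiplies by $\lambda$.
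- If slot $b$ holds $(x,t,g)$ with $t<k$, then $V$ replaces this by $(x,t+1,gg')$.
- Otherwise $V$ returns $0$.

In the first two cases the output is $|b\rangle$ together with the new table, and this determines the input. So $V$ sends distinct basis states to orthogonal vectors of norm at most 1, and is a contraction.

Dilate both contractions to unitaries and take their difference with one control qubit. This exhibits $A/2$ as a block of a one-query unitary. Lemma 1 gives part 1.

*Preparation.* Slot $b$ of $\Omega_\lambda$ lies in a fixed plane, at angle $\arctan(\lambda\|v_b\|)$ from $|\bot\rangle$. The derivative of this angle with respect to $\ln\lambda$ is at most $1/2$. So if $|\ln(\lambda'/\lambda)|\le1/\sqrt s$, then
$$\langle\Omega_\lambda|\Omega_{\lambda'}\rangle\ge\cos^s\frac1{2\sqrt s}\ge\frac78 .$$
By (2), for $\lambda_0=u/(2\sqrt k)$ the overlap of $\Omega_{\lambda_0}$ with the empty table is at least $e^{-1/8}\ge7/8$.

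We can thus go from the empty table to $\Omega_1$ in $O(\sqrt s\log\frac ku)$ steps of constant overlap. Each step is done by Lemma 2 and part 1. ∎

## 4 Probability and Amplitude Filtering

**Theorem 4 (Algorithm for AmpFil).** *For every integer $1\le r\le1/\tau$, AmpFil$(\tau,\epsilon)$ can be solved with error $\delta$ using $\tilde O\big(\frac1{\epsilon\tau\sqrt r}\big)$ queries and $\tilde O\big(r(\log m+a\tau/\epsilon)\big)$ qubits. For clean oracles, $O(r\log\frac m{\epsilon\delta})$ qubits suffice.*

**Theorem 5 (Algorithm for ProFil).** *For every integer $1\le r\le1/\sqrt\tau$, ProFil$(\tau,\epsilon)$ can be solved with error $\delta$ using $\tilde O\big(\frac1{\epsilon\sqrt r}\big)$ queries and the same space bounds.*

Theorem 5 follows from Theorem 4 by (1). Lemma 3 needs an upper bound $u$ on $\alpha_{\max}$, so the algorithm starts at $u=1$ and lowers it gradually.

**Algorithm 1.** Let $L=\lceil C\log\frac2{\epsilon\delta}\rceil$ for a large constant $C$, and set $u=1$. While $u\ge\tau$:

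1. Set $\eta=u-(\tau-\epsilon)$. Let $k$ be the least even integer that is at least $Lu/\eta$. Let $s$ be the largest power of two that is at most $\min(r,u^{-2})$.
2. Repeat $L$ times:
   - Draw $h$ from a pairwise independent family and prepare $\Omega_1$.
   - Call a table *marked* if some counter exceeds $k/2$. Amplify the marked tables by Lemma 2, with $w^2=su^2/192$ and $\xi=1/10$.
   - Measure the table. If some slot has a counter above $k/2$, return its outcome $x$.
3. Replace $u$ by $u(1-1/k)$.

If the loop ends, report "none".

*Proof of Theorem 4.* Inside the loop we have $\epsilon\le\eta\le u$ and $k\le2Lu/\eta\le2L\tau/\epsilon$. Step 3 lowers $\eta$ by $u/k\ge\eta/(2L)$, so there are $O(L^2)$ iterations.

First assume that the operations of Lemma 3 are exact, and consider an iteration with $\alpha_{\max}\le u$. In $\Omega_1$, the outcome $x$ appears with a counter above $k/2$ with probability
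$$\pi_x=\frac1{1+\|v_{h(x)}\|^2}\sum_{k/2<t\le k}\Big|\frac{\alpha_x}u\Big|^{2t}.$$

**Case (i): light outcomes.** If $|\alpha_x|<\tau-\epsilon$, then $|\alpha_x/u|<1-\eta/u$. Summing the geometric series gives
$$\pi_x\le\frac{p_x}{u^2}\,e^{-k\eta/u}\,\frac u\eta\le\frac{p_xe^{-L}}{\epsilon^2}.$$
Amplification takes $J=O(1/(u\sqrt s))=O(1/\epsilon)$ rounds. By the remark after Lemma 2, one repetition returns a light outcome with probability $O(e^{-L}\epsilon^{-4})$.

**Case (ii): some $x$ has $|\alpha_x|\ge u(1-1/k)$.** The sum in $\pi_x$ is then at least $\frac k2(1-1/k)^{2k}\ge k/32$. By Markov's inequality, with probability at least $3/4$ over $h$, the other outcomes in slot $h(x)$ have total probability at most $4/s$.

In that event (2) and $su^2\le1$ give $1+\|v_{h(x)}\|^2\le6k/(su^2)$, so $\pi_x\ge su^2/192$. Each repetition therefore returns some outcome with probability at least $1/2$.

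By case (ii), an iteration breaks the invariant $\alpha_{\max}\le u$ with probability at most $2^{-L}$. If the loop ends with the invariant intact, then $\alpha_{\max}<\tau$ and "none" is correct. The total error is $O(L^22^{-L}+L^3e^{-L}\epsilon^{-4})\le\delta/2$. Using Lemma 3 with error $\mathrm{poly}(\epsilon\delta)$ adds at most $\delta/2$.

Since $k/u\le2L/\epsilon$ and $r\le1/\tau$, one repetition costs
$$\tilde O\Big(\frac1\epsilon\Big(\sqrt s+\frac1{u\sqrt s}\Big)\Big)=\tilde O\Big(\frac1{\epsilon\tau\sqrt r}\Big)$$
queries, and there are $O(L^3)$ repetitions. The space bounds follow from Lemma 3, as $h$ needs only $O(\log m+\log s)$ bits. ∎

Giving each repetition fresh qubits makes the algorithm unitary, at a polylogarithmic cost in space.

When there is garbage and even one slot is too large, we use the estimate–mark–amplify scheme of [1]. Amplitude estimation [19] finds $\arcsin|\alpha_x|$ to within $\epsilon/3$ using $O(1/\epsilon)$ queries, whatever the garbage. The scheme then takes $\tilde O(\frac1{\epsilon\tau})$ queries and $\tilde O(\log m+a)$ qubits. With Theorem 4, this gives all the upper bounds in the table.

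## 5 Lower bounds for ProFil and AmpFil

In both theorems $\tau$ is below a sufficiently small absolute constant and $\epsilon\le\tau/2$. The algorithm only has to distinguish $\alpha_{\max}\ge\tau$ from $\alpha_{\max}<\tau-\epsilon$, with error $1/3$. The bounds for ProFil follow by (1).

**Theorem 6.** *For some $m=O(\tau^{-2})$, every $S$-qubit algorithm for AmpFil$(\tau,\epsilon)$ on clean oracles makes*
$$\Omega\Big(\frac1\Xi\Big(\frac1{\epsilon\tau\sqrt S}+\frac1{\epsilon\sqrt\tau}\Big)\Big)$$
*queries. Here $\Xi=\log^6\frac1\tau$ if $\epsilon\le\tau/\log^2\frac1\tau$, and $\Xi=2^{O(\sqrt{\log(1/\tau)})}$ otherwise.*

**Theorem 7.** *For some $m=O(\tau^{-2})$ and $a=O(\log\frac1\epsilon)$, every unitary $S$-qubit algorithm for AmpFil$(\tau,\epsilon)$ makes*
$$\Omega\Big(\frac1{\epsilon\tau\sqrt{1+S\epsilon/\tau}}\Big)$$
*queries.*

We prove Theorem 6 here and Theorem 7 in Appendix B. We do not know whether Theorem 7 holds for general channels, or whether $\Xi$ can be made polylogarithmic for all $\epsilon\le\tau/2$.

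### 5.1 The hard instances

If $\epsilon\le\tau/\log^2\frac1\tau$, set $\Delta=8/\log^2\frac1\tau$ and $\ell=\lceil\log\frac1\tau\rceil$. Otherwise set $\Delta=4$ and $\ell=\lceil\sqrt{\log(1/\tau)}\rceil$. Define $\sigma$ and $\mu$ by
$$\sigma=\frac{\pi\epsilon}\Delta,\qquad \mu+\sigma=\frac\pi2\Big(\tau-\frac{3\epsilon}2\Big).$$
Then $\mu\ge0$, because $\Delta\ge8\epsilon/\tau$. With $\zeta^*=1+\Delta$ we have $\mu+\sigma\zeta^*=\frac\pi2(\tau+\frac\epsilon2)$.

Let $v=\mu^2+\sigma^2/2$ and $n=\lfloor\pi^2/(4v)\rfloor=\Theta(\tau^{-2})$. For $\zeta\in\mathbb C^n$ define
$$|z\rangle=\sum_{j=1}^n(\mu+\sigma\zeta_j)|j\rangle+\sqrt{\tfrac{\pi^2}4-nv}\;|n+1\rangle,\qquad X_\zeta=|z\rangle\langle0|-|0\rangle\langle z|.$$
The last coefficient of $z$ is at most $\sqrt v\le\mu+\sigma$.

The oracle is $O_\zeta=Fe^{X_\zeta}$. Here the fixed unitary $F$ fixes $|1\rangle,\dots,|n+1\rangle$ and spreads $|0\rangle$ uniformly over $n$ other outcomes. Thus
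$$O_\zeta|0\rangle=\cos\|z\|\;F|0\rangle+\frac{\sin\|z\|}{\|z\|}|z\rangle.\tag{3}$$

Let $\nu$ be the uniform distribution on the unit disc, and draw $\zeta\sim\nu^{\otimes n}$. Write $\zeta^{(j)}$ for $\zeta$ with coordinate $j$ replaced by $\zeta^*$.

The variable $\|z\|^2$ has mean $\pi^2/4$ and variance $O(n\tau^2\sigma^2)=O(\sigma^2)$. Replacing one coordinate by $\zeta^*$ changes it by $O(\tau\sigma)$. So with probability at least $0.99$ we have $\|z\|=\pi/2\pm O(\sigma)$ for $\zeta$ and for all $\zeta^{(j)}$.

In that event the first term of (3) has amplitudes $O(\tau^2)$. The other amplitudes are $\frac2\pi z_j\pm O(\sigma\tau)$, and this error is below $\epsilon/2$ for small $\tau$. Hence $O_\zeta$ is a negative instance and every $O_{\zeta^{(j)}}$ is positive. The output bit $\omega_\zeta$ of a correct algorithm, viewed as a density matrix, therefore satisfies
$$\frac1n\sum_j\mathbb E_\zeta\|\omega_{\zeta^{(j)}}-\omega_\zeta\|_1\ge\frac12.\tag{4}$$
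By convexity we may fix the algorithm's random bits and keep (4).

The point $\zeta^*$ lies outside the support of $\nu$, but we can hide it from low-degree polynomials. Set
$$\beta^{-1}=32\ell^4e^{\ell\sqrt{2\Delta}},\qquad R=2n^{1/\ell}.$$

**Lemma 8.** *There is a real function $K$ on the disc with $|K|\le1/\beta$ such that $\int PK\,d\nu=P(\zeta^*)$ for every polynomial $P$ of degree at most $\ell$ in $\zeta,\bar\zeta$.*

*Proof.* Let $P$ be real-valued, with maximum modulus $M$ on the disc. The extremal property of the Chebyshev polynomial on the real diameter gives
$$|P(\zeta^*)|\le T_\ell(1+\Delta)M\le e^{\ell\sqrt{2\Delta}}M.$$
Kellogg's inequality [20] gives $|\nabla P|\le\ell^2M$ on the disc. So $|P|\ge M/2$ on a subdisc of radius $1/(4\ell^2)$, and $M\le32\ell^4\int|P|\,d\nu$.

Evaluation at $\zeta^*$ thus has norm at most $1/\beta$ on this subspace of real $L^1(\nu)$. The Hahn–Banach theorem supplies $K$. ∎

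Let $\chi=\beta(\delta_{\zeta^*}-K\nu)$, where $\delta_{\zeta^*}$ is the point mass. This signed measure has total variation at most 2 and annihilates polynomials of degree at most $\ell$. Also, $\nu+\chi=(1-\beta K)\nu+\beta\delta_{\zeta^*}$ is a probability measure.

### 5.2 The progress made in one block

A *block* is a channel $\mathcal B_\zeta$ implemented with at most $B$ queries to $O_\zeta$, whose input and output have at most $S$ qubits. Its internal memory is unrestricted. Its *entries* are the functions $g(\zeta)=\langle y|\mathcal B_\zeta(|x\rangle\langle x'|)|y'\rangle$ for basis states $x,x',y,y'$. There are at most $16^S$ of them.

On functions of one coordinate, define $Ef=\int f\,d\nu$ and $Hf=\int f\,d\chi$, regarded as constant functions. A subscript $I\subseteq[n]$ means that an operator acts on every coordinate in $I$. In $L^2(\nu^{\otimes n})$ put
$$\|f\|_*^2=\big\langle f,\,(E+45(\mathbb I-E))^{\otimes n}f\big\rangle .$$
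This norm charges a constant factor for each coordinate on which a component of $f$ depends. The following estimate is proved in Appendix A.

**Lemma 9.** *For every entry $g$ of a block and every $I\subseteq[n]$,*
$$\|H_Ig\|_*\le(2/n)^{|I|}\exp\big(10B\sigma R\sqrt{|I|}+O(B^2\sigma^2)\big).$$

**Lemma 10.** *Let the input state $\rho_\zeta$ be any measurable function of $\zeta$. Then*
$$\mathcal D:=\frac1n\sum_j\mathbb E_\zeta\big\|(\mathcal B_{\zeta^{(j)}}-\mathcal B_\zeta)(\rho_\zeta)\big\|_1=O\Big(\frac{S+B^2\sigma^2R^2}{\beta\sqrt n}\Big).$$

*Proof.* Let $M_j=M_j(\zeta)$ be the sign of the Hermitian matrix $(\mathcal B_{\zeta^{(j)}}-\mathcal B_\zeta)(\rho_\zeta)$. Write $\mathsf s=\sin\theta$ and $\mathsf c=\cos\theta$. Define matrix-valued measures on $\mathbb C$ by
$$w_j=\mathsf c^2\delta_{\zeta_j}+\mathsf s^2(\nu+\chi)+\frac{i\beta\,\mathsf s\mathsf c}{\sqrt n}\,M_j\,(\delta_{\zeta^*}-\delta_{\zeta_j}).$$
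Their ordered product defines a trigonometric polynomial
$$q(\theta)=\mathbb E_\zeta\int\operatorname{tr}\big[w_1(d\xi_1)\cdots w_n(d\xi_n)\,\mathcal B_\xi(\rho_\zeta)\big].$$
At $\theta=0$ we have $w_j=\delta_{\zeta_j}$, and only the last term of $w_j$ has a nonzero derivative. Therefore
$$q'(0)=i\beta\sqrt n\,\mathcal D.\tag{5}$$

**Real $\theta$.** Each $M_j$ is a Hermitian contraction. So the atom of $w_j$ at $\zeta_j$ has operator norm at most
$$(\mathsf c^4+\beta^2\mathsf s^2\mathsf c^2/n)^{1/2}\le\mathsf c^2+\tfrac1{2n}.$$
Likewise the atom at $\zeta^*$ has norm at most $\beta(\mathsf s^2+\frac1{2n})$. The rest of $w_j$ is a positive scalar measure of mass $(1-\beta)\mathsf s^2$.

So $w_j$ has total variation at most $1+1/n$ in operator norm. Since $\mathcal B_\xi(\rho_\zeta)$ is a state, $|q(\theta)|\le e$.

**Complex $\theta$ with $|\operatorname{Im}\theta|\le1$.** Let $Qf=\beta(\int fK\,d\nu-f)$. This operator kills constants and has norm at most 2 on $L^2(\nu)$. Let $N=E+\mathsf c^2(\mathbb I-E)$. Integrating against $w_j$ is the same as applying
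$$N+\Big(\mathsf s^2+\frac{i\mathsf s\mathsf c}{\sqrt n}M_j\Big)H+\frac{i\mathsf s\mathsf c}{\sqrt n}M_j\,Q$$
in the variable $\xi_j$ and then setting $\xi_j=\zeta_j$. We have $|\mathsf s|^2,|\mathsf c|^2\le\cosh^21<2.5$. So the coefficients of $H$ and $Q$ have norms at most $5$ and $3/\sqrt n$.

Expand the product, choosing $H$ on a set $I$, $Q$ on a disjoint set $J$, and $N$ on the rest. Then write the trace in terms of the entries of the block. Entries of $\rho_\zeta$ have modulus at most 1, and entries of a coefficient matrix are bounded by its norm. This gives
$$|q(\theta)|\le16^S\max_g\sum_I5^{|I|}\sum_{J\cap I=\emptyset}\Big(\frac3{\sqrt n}\Big)^{|J|}\|Q_JN_{\rm rest}H_Ig\|_2 .$$

We have $\sum_Jn^{-|J|}\le e$ and $N^*N+9Q^*Q\preceq E+45(\mathbb I-E)$. By Cauchy–Schwarz, the inner sum is at most $\sqrt e\,\|H_Ig\|_*$. Now use Lemma 9 and $10B\sigma R\sqrt{|I|}\le25B^2\sigma^2R^2+|I|$:
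$$|q(\theta)|\le\sqrt e\,16^Se^{O(B^2\sigma^2R^2)}\sum_I\Big(\frac{10e}n\Big)^{|I|}\le e^W,$$
where $1\le W=O(S+B^2\sigma^2R^2)$.

**Interpolation.** The three-lines theorem combines the two bounds into $|q(\theta)|\le e^{1+W|\operatorname{Im}\theta|}$ on the strip. Cauchy's estimate on the circle of radius $1/W$ gives $|q'(0)|\le e^2W$. With (5), this proves the lemma. ∎

### 5.3 Proof of Theorem 6

Suppose the algorithm makes $T$ queries. First view it as a single block with no input and a one-bit output. Lemma 10 and (4) give $1+T^2\sigma^2R^2=\Omega(\beta\sqrt n)$. Since $\beta\sqrt n\to\infty$ as $\tau\to0$,
$$T=\Omega\Big(\frac{\sqrt\beta\,n^{1/4}}{\sigma R}\Big).\tag{6}$$

Next cut it into blocks of $B=\lceil\sqrt S/(\sigma R)\rceil$ queries. For small $\tau$ we have $\sigma R\le1$, so $B^2\sigma^2R^2\le4S$.

Change the oracle from $O_\zeta$ to $O_{\zeta^{(j)}}$ one block at a time, starting with the last. The state entering the block being changed is produced with $O_\zeta$, so it does not depend on $j$. Later blocks cannot increase trace distance. Lemma 10 and (4) give
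$$\Big(\frac TB+1\Big)S=\Omega(\beta\sqrt n).$$
If $S\le c\beta\sqrt n$ for a small constant $c$, this yields
$$T=\Omega\Big(\frac{\beta\sqrt n}{\sigma R\sqrt S}\Big).\tag{7}$$
For larger $S$, (7) follows from (6).

Finally, substitute $n=\Theta(\tau^{-2})$ and $\sigma=\pi\epsilon/\Delta$ into (6) and (7). We get the theorem with loss $R/(\beta\Delta)$. For our two choices of $\Delta$ and $\ell$, this is $O(\log^6\frac1\tau)$ and $2^{O(\sqrt{\log(1/\tau)})}$ respectively. ∎

## 6 Applications of ProFil and AmpFil

### 6.1 The $k$-Distinctness problem

Given an array $A$ of $N$ values from a range of size $\mathrm{poly}(N)$, we must decide whether some value occurs at least $k$ times. The algorithm of [1] uses $\tilde O(N^{3/2}/\sqrt k)$ queries in polylogarithmic space. Ambainis' walk [4] uses $O(r+(N/r)^{k/2}\sqrt r)$ queries and $\tilde O(r)$ qubits for fixed $k$.

**Corollary 11.** *For all $k\le N$ and integers $1\le r\le\sqrt{N/k}$, $k$-distinctness can be solved with bounded error using $\tilde O(N/\sqrt r)$ queries and $\tilde O(rk)$ qubits.*

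*Proof.* One query prepares $N^{-1/2}\sum_i|A_i\rangle|i\rangle$. Apply Theorem 5 with $\tau=k/N$ and $\epsilon=1/(2N)$. ∎

For fixed $k$, this extends the element distinctness tradeoff $T^2S=\tilde O(N^2)$ to $k$-distinctness whenever $S\le\sqrt N$. For fixed $k$ and unrestricted space, [6] uses fewer queries.

### 6.2 The Non-linearity Estimation Problem

The non-linearity of $f:\{0,1\}^n\to\{0,1\}$ is $\frac12-\frac12\hat f_{\max}$, where $\hat f_{\max}=\max_x|\hat f(x)|$. In [1] it is estimated to accuracy $\lambda$ with $\tilde O(1/(\lambda\hat f_{\max}))$ queries.

**Corollary 12.** *Let $w=\max(\hat f_{\max},\lambda)$ and let $r\ge1$ be an integer. There is an algorithm on $\tilde O(rn)$ qubits that, with probability $1-\delta$, estimates the non-linearity to within $\lambda$ using*
$$\tilde O\Big(\frac1{\lambda w\sqrt r}+\frac1{\lambda\sqrt w}\Big)$$
*queries to $f$. For $r=\lceil1/\lambda\rceil$ this is $\tilde O(\lambda^{-3/2})$.*

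*Proof.* The Deutsch–Jozsa circuit is a clean oracle with $\alpha_x=\hat f(x)$. Run Theorem 4 with $\epsilon=\lambda/2$, table parameter $\min(r,\lfloor1/\tau\rfloor)$, and thresholds $\tau=1,\frac12,\frac14,\dots$ as long as $\tau\ge\lambda$.

If no call returns an outcome, then $\hat f_{\max}<2\lambda$, and we estimate it by $\lambda$. Otherwise, stop at the first threshold that returns one and bisect between it and the previous threshold. A returned outcome certifies $\hat f_{\max}\ge\tau-\lambda/2$, and "none" certifies $\hat f_{\max}<\tau$. So $O(\log\frac2\lambda)$ calls suffice, all with $\tau\ge w/2$. ∎

## Appendix A. Proof of Lemma 9

**Step 1: the form of an entry.** Up to fixed gates, a query is $e^Y$ with $Y=Z\otimes X_\zeta$, where $Z=\operatorname{diag}(0,1,-1)$ acts on the control register. Dilate the block to an isometry $U_\zeta$. Then $g=\langle x'|U_\zeta^\dagger(|y'\rangle\langle y|\otimes\mathbb I)U_\zeta|x\rangle$, which has the form
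$$g=\langle\phi'|V_{B'}e^{\pm Y}V_{B'-1}\cdots e^{\pm Y}V_0|\phi\rangle.\tag{8}$$
Here $B'\le2B$, the $V_i$ are fixed contractions, and $\phi,\phi'$ are fixed unit vectors. We view (8) as an evolution of duration $B'$.

Write $\partial_j,\bar\partial_j$ for the Wirtinger derivatives in $\zeta_j$. The generator is affine in $\zeta_j,\bar\zeta_j$, with $\partial_jY=\sigma Z\otimes|j\rangle\langle0|$ and $\bar\partial_jY=-\sigma Z\otimes|0\rangle\langle j|$. Hence
$$\sum_j(\bar\partial_jY)^\dagger(\bar\partial_jY)\preceq\sigma^2\mathbb I,\qquad\sum_j(\partial_jY)(\partial_jY)^\dagger\preceq\sigma^2\mathbb I.\tag{9}$$

**Step 2: derivatives.** Suppose $|\zeta_j|\le5$ for $j\in I$, which covers the support of $\chi$. For $\varrho\in\mathbb C^I$, let $g_\varrho$ be (8) with $(\zeta_j,\bar\zeta_j)$ replaced by $(\varrho_j\zeta_j,\varrho_j\bar\zeta_j)$ for $j\in I$. This is entire in $\varrho$.

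When all $|\varrho_j|=R$, the generator is within $5\sigma R\sqrt{|I|}$ of the anti-Hermitian one at $\varrho=0$. So however we cut the evolution into intervals, the product of their norms is at most $G=e^{10B\sigma R\sqrt{|I|}}$.

Take $j_1,\dots,j_p\notin I$. By Duhamel's formula, $\bar\partial_{j_1}\cdots\bar\partial_{j_p}g_\varrho$ is an integral over $(t_1,\dots,t_p)\in[0,B']^p$. The integrand is (8) with $\pm\bar\partial_{j_i}Y$ inserted at time $t_i$.

Fix the times. At each insertion, the map $\phi\mapsto\bigoplus_j(\bar\partial_jY)\phi$ has norm at most $\sigma$, by (9). So the integrand has $\ell_2$ norm at most $G\sigma^p$ over all tuples $(j_1,\dots,j_p)$. Each $p$-element set occurs as $p!$ tuples, so
$$\sum_{|J|=p,\ J\cap I=\emptyset}|\bar\partial_Jg_\varrho|^2\le G^2\frac{(2B\sigma)^{2p}}{p!}.\tag{10}$$
The same bound holds for $\partial_J$, by working from the left with the second inequality in (9).

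**Step 3: applying $H_I$.** The Taylor coefficient of $\prod_j\varrho_j^{k_j}$ is a homogeneous polynomial of degree $k_j$ in $\zeta_j,\bar\zeta_j$. So $H_I$ kills it unless every $k_j>\ell$.

Apply Cauchy's estimate to the vector in (10), and sum the surviving terms at $\varrho=(1,\dots,1)$. Since $\sum_{k>\ell}R^{-k}\le1/n$ and $\chi$ has total variation at most 2, the function $f=H_Ig$ satisfies
$$\sum_{|J|=p}|\bar\partial_Jf|^2\le(2/n)^{2|I|}\,G^2\,\frac{(2B\sigma)^{2p}}{p!}\tag{11}$$
pointwise. The same holds for $\partial_J$.

**Step 4: from derivatives to $\|\cdot\|_*$.** In $L^2(\nu)$, let $P$ and $\bar P$ project onto the holomorphic and antiholomorphic functions. The monomials $\zeta^k$ and $\bar\zeta^{k'}$ are orthogonal unless $k=k'=0$, so $P\bar P=\bar PP=E$.

By the Cauchy–Pompeiu formula, a smooth function $\varphi$ differs from $\int\frac{\bar\partial\varphi(\xi)}{\zeta-\xi}\,d\nu(\xi)$ by a holomorphic function. This kernel has $L^1$ norm at most 4. Young's inequality gives
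$$\|(\mathbb I-P)\varphi\|_2\le4\|\bar\partial\varphi\|_2,\tag{12}$$
and likewise for $\bar P$ and $\partial$.

Let $\mathcal P=(P+45(\mathbb I-P))^{\otimes n}$, and define $\bar{\mathcal P}$ from $\bar P$ in the same way. The projections commute, so $(E+45(\mathbb I-E))^{\otimes n}\preceq\mathcal P\bar{\mathcal P}$. Hence $\|f\|_*^2\le\|\mathcal Pf\|_2\|\bar{\mathcal P}f\|_2$.

Apply (12) one coordinate at a time, and then (11):
$$\|\mathcal Pf\|_2^2=\sum_J(45^2-1)^{|J|}\|(\mathbb I-P)_Jf\|_2^2\le\sum_J180^{2|J|}\|\bar\partial_Jf\|_2^2\le(2/n)^{2|I|}G^2e^{(360B\sigma)^2}.$$
The same bound holds for $\bar{\mathcal P}f$, which proves the lemma. ∎

## Appendix B. Proof of Theorem 7

We first show that a unitary algorithm holds only $O(S)$ copies of random garbage states on average. This step is analogous to the bound on database size in [10]. We then show that an outcome contributes little until the algorithm holds about $\tau/\epsilon$ copies of its garbage. We may assume $T\le1/(\epsilon\tau)$.

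**The instances.** Let $a=\lceil5\log_2\frac1\epsilon\rceil$ and $d=2^a$. Set
$$\mu=\tfrac\pi2\big(\tau-\tfrac{3\epsilon}2\big),\qquad n=\lfloor\pi^2/(4\mu^2)\rfloor,\qquad\gamma=\pi\epsilon/\mu .$$
Then $n=\Theta(\tau^{-2})$, $\gamma=\Theta(\epsilon/\tau)$ and $\gamma\le4$.

Draw $g_1,\dots,g_n\in\mathbb C^d$ with independent centred complex Gaussian entries of variance $1/d$. Use the oracle of Section 5.1 with
$$|z\rangle=\mu\sum_j|j\rangle|g_j\rangle+\sqrt{\tfrac{\pi^2}4-n\mu^2}\;|n+1\rangle|0\rangle .$$
In the $j$-th planted instance, the $j$-th term is multiplied by $1+\gamma$.

Let $\mathcal G$ be the event that $|\|g_j\|^2-1|\le\epsilon$ for all $j$. By Chebyshev's inequality it fails with probability at most $n/(d\epsilon^2)\le0.01$. On $\mathcal G$ we have $\|z\|=\pi/2\pm O(\epsilon)$, with or without planting. By (3), the unplanted instance is then negative and all planted instances are positive.

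Let $\Phi_t$ and $\Phi_t^{(j)}$ be the states of the algorithm at time $t\in[0,T]$ on the unplanted and planted instances. We regard them as $\mathbb C^{2^S}$-valued $L^2$ functions of $g$. After fixing the random bits, correctness implies
$$\frac1n\sum_j\|\Phi^{(j)}_T-\Phi_T\|_{L^2(\mathcal G)}=\Omega(1).\tag{13}$$

**Few copies.** Let $N_j$ be the generator of the rotation $g_j\mapsto e^{i\varphi}g_j$. Its eigenvalues are integers. We claim that
$$\Big\langle\Phi_t,\sum_j|N_j|\,\Phi_t\Big\rangle\le2S+4.\tag{14}$$

Expand in complex Hermite polynomials [21]. A basis polynomial of total degrees $p$ in $g$ and $\bar p$ in $\bar g$ is a joint eigenfunction of the $N_j$, with $\sum_j|N_j|\le p+\bar p$. For the normalized one-variable polynomials, $\partial h_{p,\bar p}=\sqrt{dp}\,h_{p-1,\bar p}$.

Let $f$ be one of the $2^S$ coordinates of $\Phi_t$, and let $f_p$ be its part of degree $p$ in $g$. The Duhamel argument of Appendix A, with $I=\emptyset$, bounds the full tensor of $k$-th holomorphic derivatives by $\|\partial^kf\|\le(T\mu)^k$. Therefore
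$$\sum_p2^p\|f_p\|_2^2=\sum_k\sum_p\binom pk\|f_p\|_2^2=\sum_k\frac{\mathbb E\|\partial^kf\|^2}{k!\,d^k}\le e^{T^2\mu^2/d}\le e .$$
Sum over the coordinates and apply Jensen's inequality. The mean of $p$ in $\Phi_t$ is at most $S+2$. The same holds for $\bar p$, which gives (14).

**Comparing the evolutions.** The event $\mathcal G$ is invariant under the rotations, so its indicator commutes with all operators below. We take norms in $L^2(\mathcal G)$. Let $b=\lceil1/\gamma\rceil$ and
$$\kappa(N)=(1+\gamma)^{\max(-b,\min(N,b))}=\Theta(1).$$
The operator $\kappa(N_j)$ commutes with the fixed gates and fixes $\Phi_0$.

Put $c_j=Z\otimes|j,g_j\rangle\langle0|$, which raises $N_j$ by one. The part of the query generator $Y$ involving $g_j$ is $\mu(c_j-c_j^\dagger)$. The planted generator is $Y^{(j)}=Y+\mu\gamma(c_j-c_j^\dagger)$. Hence
$$Y^{(j)}\kappa(N_j)-\kappa(N_j)Y=\mu c_j\big[(1+\gamma)\kappa(N_j)-\kappa(N_j+1)\big]-\mu\big[(1+\gamma)\kappa(N_j+1)-\kappa(N_j)\big]c_j^\dagger .$$

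Both brackets have norm $O(\gamma)$, and the first vanishes when $|N_j|<b$. On $\mathcal G$ we have $\|c_j\|\le2$ and $\sum_j\|c_j^\dagger\Phi_t\|^2\le2$. By (14),
$$\sum_j\|\mathbf 1_{|N_j|\ge b}\,\Phi_t\|^2=O(\gamma S).$$
So the operator $Y^{(j)}\kappa(N_j)-\kappa(N_j)Y$, applied to $\Phi_t$, has norm $O(\mu\gamma\sqrt{(1+\gamma S)/n})$ on average over $j$. Integrating over time gives
$$\frac1n\sum_j\|\Phi_T^{(j)}-\kappa(N_j)\Phi_T\|=O\big(T\epsilon\tau\sqrt{1+\gamma S}\big).$$

Finally, $|\kappa(N)-1|^2=O(\gamma|N|)$. By (14), the average of $\|\kappa(N_j)\Phi_T-\Phi_T\|$ is $O(\tau\sqrt{\gamma S})$. Together with (13),
$$T\epsilon\tau\sqrt{1+\gamma S}+\tau\sqrt{\gamma S}=\Omega(1).$$

If $\tau\sqrt{\gamma S}$ is below a small constant, this is the theorem. Otherwise the claimed bound is $O(1/\epsilon)$. That many queries are needed in any case, since on $\mathcal G$ the planted and unplanted oracles differ by $O(\epsilon)$ in norm. ∎
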